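\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{problem}[thm]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{On the K\"ahler structures on products of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahler manifold homeomorphic to a product of K3
surfaces is biholomorphic to a product of homotopy K3 surfaces. This solves, for
all such products, a problem of Oguiso and Peternell. We also show that a simply
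connected compact K\"ahler manifold of positive geometric genus, with the
rational cohomology ring of a product of simply connected 4-manifolds, is a
finite cover of a product of normal surfaces.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Hirzebruch--Kodaira \cite{HK} and Yau \cite{Yau77}, the
topological manifold underlying $\PP^n$ carries only one complex structure of
K\"ahler type. Oguiso and Peternell ask for the corresponding statement for other
manifolds.

\begin{problem}[{\cite[Problem 1.2]{OP}}]\label{pb}
Given a complex projective manifold $X$, describe all projective manifolds that
are orientedly homeomorphic to $X$.
\end{problem}

In dimension at least 3, the complete answers listed in \cite{OP} concern
projective spaces, odd-dimensional quadrics \cite{Br} and abelian varieties
\cite{Ca04}. There are further results for products of curves and their
quotients \cite{Ca00}, where one can use a large fundamental group. Simply
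connected products can behave quite differently: Catanese and LeBrun \cite{CL}
found products of del Pezzo surfaces that are diffeomorphic to manifolds of
general type. For simply connected manifolds with trivial canonical bundle, the
closest result we know is \cite[Theorem 1.10]{OP}. It says that a projective
fourfold orientedly homeomorphic to the Hilbert square of a K3 surface has nef
canonical class, of numerical dimension 0 or 2.

We solve Problem \ref{pb} for products of K3 surfaces, and we allow
non-projective K\"ahler structures. A \emph{homotopy K3 surface} is a compact
complex surface homeomorphic to a K3 surface. These surfaces were classified by
Kodaira \cite{Ko}; see Section \ref{sec:ex}.

\begin{thm}\label{main}
Let $Y$ be a compact K\"ahler manifold homeomorphic to a product of $k$ K3
surfaces. Then $Y$ is biholomorphic to a product of $k$ homotopy K3 surfaces.
\end{thm}

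If $c_1(Y)=0$, the Beauville--Bogomolov decomposition \cite{Be} is available.
However, $c_1$ is not a topological invariant, and every Kodaira dimension
between $0$ and $k$ occurs. The projections to the factors therefore have to be
constructed in another way. This can be done under weaker hypotheses.

\begin{thm}\label{main2}
Let $Y$ be a simply connected compact K\"ahler manifold with $H^0(Y,K_Y)\neq0$.
Assume that the graded algebra $H^*(Y,\Q)$ is isomorphic to
$H^*(M_1\times\dots\times M_k,\Q)$, where the $M_i$ are closed simply connected
4-manifolds. Then there are equidimensional holomorphic maps $f_i:Y\to S_i$, with
connected fibres, onto normal compact surfaces, such that
$(f_1,\dots,f_k):Y\to S_1\times\dots\times S_k$ is finite.
\end{thm}

In Section \ref{sec:split} we show that a degenerate Ricci-flat metric on $Y$ is
locally a product of hyper-K\"ahler surfaces. In Section \ref{sec:proj} we show
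that these surfaces have no infinitesimal symmetry, and we deduce Theorem
\ref{main2}. In Section \ref{sec:ram} we remove the ramification of the finite
map. The main step there is to write $\chi(\cO_Y)$ as a sum of positive local
terms on an orbifold and to compare with Riemann--Roch. Theorem \ref{main} is
proved at the end of that section. We do not settle the case of the Hilbert
square left open in \cite{OP}.

\section{A local product metric}\label{sec:split}

\subsection{The Hodge structure}
Both theorems are trivial for $k=1$. From now on $k\geq2$, $N:=2k$, and $Y$ is a
simply connected compact K\"ahler manifold with the cohomology algebra of
$M_1\times\dots\times M_k$.

\begin{nota}
We write $H^2(Y,\R)=\bigoplus V_i$ with $V_i=H^2(M_i,\R)$, and we denote by
$\alpha_i$ the components of a class $\alpha$. Let $\eta_i$ be a generator of
$H^4(M_i,\Z)$. We define $q_i$ by $\alpha\alpha'=q_i(\alpha,\alpha')\eta_i$ for
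$\alpha,\alpha'\in V_i$. The letter $\kappa$ denotes a K\"ahler class, and
$\omega_0$ is a fixed K\"ahler form.
\end{nota}

Since $\kappa^N=N!\,2^{-k}\prod q_i(\kappa_i)\eta_i$ is non-zero and the K\"ahler
cone is connected, we can choose the sign of $\eta_i$ so that $q_i(\kappa_i)>0$
for all $\kappa$. Then $\int_Y\eta_1\cdots\eta_k>0$. The annihilator of $\eta_i$
in $H^2$ is $V_i$, and the annihilator of $V_i$ in $H^4$ is $\R\eta_i$.

\begin{lem}\label{hodge}
Each $V_i$ is a Hodge substructure. If $g_i:=\dim V_i^{2,0}$, then $q_i$ has
positive index $2g_i+1$. Moreover $h^0(K_Y)=\prod g_i$ and
$\chi(\cO_Y)=\prod(1+g_i)$.
\end{lem}
\begin{proof}
We use an argument of Deligne, see \cite{Vo}. The cone
$\{\alpha^3=0\}\subset H^2(Y,\C)$ is the union of the spaces $V_i\otimes\C$ and
of the cones $\{\alpha_i+\alpha_j: q_i(\alpha_i)=q_j(\alpha_j)=0\}$, $i\neq j$.
So $V_i\otimes\C$ is one of its irreducible components. The circle which defines
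the Hodge decomposition is a connected group of algebra automorphisms, hence it
preserves this component. The index is given by the Hodge--Riemann relations. The
last two formulas hold because the cup product is a morphism of Hodge structures.
\end{proof}

\begin{lem}\label{generic}
Let $E\neq0$ be an effective divisor. For each $i$, the polynomial
$\kappa\mapsto\kappa_i\cdot E\cdot\kappa^{N-2}$ is not identically zero on the
K\"ahler cone.
\end{lem}
\begin{proof}
It is a combination with positive coefficients of the polynomials
$q_j([E]_j,\kappa_j)\prod_{l\neq j}q_l(\kappa_l)$, $1\leq j\leq k$. They have
distinct multidegrees, and one of them is non-zero because $[E]\neq0$.
\end{proof}

\subsection{The Monge--Amp\`ere equation}
Assume that $h^0(K_Y)\neq0$, and choose holomorphic forms
$0\neq\sigma_i\in V_i^{2,0}$. The class $\eta_i$ has type $(2,2)$, so
$\sigma_i^2=0$. On the other hand $s:=\sigma_1\cdots\sigma_k\neq0$. We put
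$$D:=\operatorname{div}(s),\qquad U:=Y\smallsetminus D.$$
Each $\sigma_i$ is closed and has rank 2 on $U$. Hence $U$ has local coordinates
$(z_1,w_1,\dots,z_k,w_k)$ with $\sigma_i=dz_i\wedge dw_i$. We call the
$(z_i,w_i)$-plane the \emph{$i$-th local factor}.

\begin{thm}[Yau {\cite[Theorem 3]{Yau78}}]\label{yau}
Every K\"ahler class contains a closed positive $(1,1)$-current $\omega$ with
bounded coefficients, smooth on $U$, such that $\omega^N$ is a constant multiple
of $s\wedge\bar s$.
\end{thm}

The next proof is the equality case of a method of Gromov \cite{Gr} and Demailly
\cite{De}, who deduce inequalities between intersection numbers from the
Monge--Amp\`ere equation.

\begin{prop}\label{product}
Let $\omega\in\kappa$ be as in Theorem \ref{yau}, and scale $\sigma_i$ so that
$[\sigma_i\bar\sigma_i]=\kappa_i^2$. Then $\omega=\sum\omega_i$ on $U$, where
$\omega_i$ is locally the pull-back of a K\"ahler form on the $i$-th factor and
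$\omega_i^2=\sigma_i\bar\sigma_i$. The form $\omega_i$ extends to a closed
positive current on $Y$ of class $\kappa_i$, with continuous local potentials.
\end{prop}
\begin{proof}
Let $G$ be the Hermitian matrix of $\omega$ in the above coordinates, and let
$\mu:=\prod\sigma_i\bar\sigma_i$. The equation reads $\det G=2^{-k}$. Let $2a_i$
be the determinant of the $i$-th diagonal $2\times2$ block of $G^{-1}$. Then
$$\sigma_i\bar\sigma_i\,\omega^{N-2}=(N-2)!\,2^{1-k}a_i\,\mu,\qquad
\kappa_i^2\kappa^{N-2}=(N-2)!\,2^{1-k}[\mu].$$
Since $\omega$ has bounded potentials, the two sides have the same integral
\cite{BT}. So $a_i$ has mean value 1 with respect to $\mu$. Fischer's determinant
inequality gives $\prod a_i\geq2^{-k}\det G^{-1}=1$, with equality only if $G$ is
block diagonal. By the inequality of arithmetic and geometric means, $a_i=1$ for
all $i$ and $G$ is block diagonal. As $d\omega=0$, the $i$-th block depends only
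on $(z_i,w_i)$.

We have $0\leq\omega_i\leq\omega\leq\mathrm{const}\cdot\omega_0$. A bounded
closed form on $U$ is a closed current on $Y$, and a potential with bounded
Laplacian is continuous. Finally $\omega_i\sigma_i\bar\sigma_i=0$, so
$[\omega_i]\in V_i$ and $[\omega_i]=\kappa_i$.
\end{proof}

\begin{rmk}\label{restrict}
In particular $\kappa_i$ is nef. Let $Z\subset Y$ be an irreducible subvariety
with resolution $\tilde Z$. The pull-back of $\omega_i$ to $\tilde Z$ is a
positive current with continuous potentials, so it has no mass on proper analytic
subsets. Hence $\kappa_i\cdot Z\cdot\kappa^{\dim Z-1}\geq0$. Equality holds if
and only if the pull-back is zero, and this can be checked on a Zariski open set.
\end{rmk}

\begin{rmk}\label{parabolic}
The logarithmic cut-off functions $\psi_n\in C_c^\infty(U)$ tend to 1 and satisfy
$$\int d\psi_n\wedge d^c\psi_n\wedge\omega^{N-1}\leq
\mathrm{const}\int d\psi_n\wedge d^c\psi_n\wedge\omega_0^{N-1}\longrightarrow0.$$
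So $(U,\omega)$ is parabolic: non-negative superharmonic functions and bounded
subharmonic functions are constant. Such cut-off functions still exist after
removing a proper analytic subset from $U$.
\end{rmk}

\section{Construction of the projections}\label{sec:proj}

In this section we fix $i$. By Lemma \ref{generic}, we can choose $\kappa$ such
that
\begin{equation}\label{eq:gen}
\kappa_i\cdot E\cdot\kappa^{N-2}\neq0\quad\text{for every component $E$ of }D.
\end{equation}

\subsection{Killing fields}
The forms $(\varpi^1,\varpi^2,\varpi^3):=
(\omega_i,\sqrt2\operatorname{Re}\sigma_i,\sqrt2\operatorname{Im}\sigma_i)$
define a real-analytic hyper-K\"ahler structure on the $i$-th local factor. We
denote its complex structures by $I_1,I_2,I_3$, where $I_1$ is the given one. Let
$\mathfrak g$ be the sheaf of vector fields on this factor that preserve the
three forms. They are Killing fields. By Nomizu's extension theorem \cite{No},
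$\mathfrak g$ is a local system of finite-dimensional Lie algebras on $U$.

For $v\in\mathfrak g$, the endomorphism $\nabla v$ commutes with the $I_a$, so it
is a multiple of an isometry. Together with Bochner's formula, this gives
$\Delta h=2|\nabla v|^2$ and $|dh|^2=h|\nabla v|^2$ for $h:=|v|^2$. Hence
\begin{equation}\label{eq:GH}
\Delta\log h=|d\log h|^2=\frac{|\nabla v|^2}{h},\qquad
\Delta\frac1{1+h}=-\frac{2|\nabla v|^2}{(1+h)^3}.
\end{equation}
The first identity is the harmonicity of $1/h$ found by Gibbons and Hawking
\cite{GH}. If some $v\neq0$ is parallel, then so are the $I_av$, and the factor
is flat. The 1-forms $\theta^a_v:=\varpi^a(v,\cdot)$ are closed. Since $\omega$
is bounded, they satisfy $|\theta_v^a|_{\omega_0}\leq\mathrm{const}\cdot|v|$.

\begin{lem}\label{monodromy}
Let $\mathfrak a\subset\mathfrak g$ be a local subsystem such that:
\begin{itemize}
\item[$(i)$] near a smooth point of $D_{\rm red}=\{x=0\}$, each
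$v\in\mathfrak a$ satisfies $|v|=O(\log|x|^{-1})$ on sectors of bounded angle;
\item[$(ii)$] for each $0\neq w\in\mathfrak a$, the form $\omega_i$ is a linear
combination, with constant coefficients, of forms $\theta^a_w\wedge\theta^b_u$
with $u\in\mathfrak a$.
\end{itemize}
Then $\mathfrak a$ has trivial monodromy.
\end{lem}
\begin{proof}
As $Y$ is simply connected, it suffices to treat the local monodromy $T$ around a
component $E$ of $D$. Suppose that $w:=Tv-v\neq0$. Integrate $\theta^a_v$ over
the circle in the $x$-direction which starts at a variable point. This gives a
primitive of $\theta^a_w$ of size $O(|x|\log|x|^{-1})$. By $(ii)$, on a sector
$\omega_i$ has a primitive of size $O(|x|\log^2|x|)$. So the restrictions of
$\omega_i$ to $\{x=\varepsilon\}$ tend weakly to zero. The potentials being
continuous, $\omega_i$ restricts to zero on $E\cap(D_{\rm red})_{\rm reg}$. By
Remark \ref{restrict}, this contradicts \eqref{eq:gen}.
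\end{proof}

\begin{prop}\label{killing}
We have $\mathfrak g=0$.
\end{prop}
\begin{proof}
\emph{Step 1: no non-zero $v\in\mathfrak g$ is parallel.} Otherwise the factor is
flat. Let $\mathfrak a$ consist of all parallel fields. The $\theta^a_w$ span a
hyperplane in the space of parallel 1-forms, so Lemma \ref{monodromy} applies. A
global parallel field $v\neq0$ then gives a bounded holomorphic 1-form
$\sigma_i(v,\cdot)$. It extends to $Y$, which contradicts $b_1(Y)=0$.

\emph{Step 2: $\mathfrak g$ has no local subsystem of rank 1.} For a local
generator $v$, the form $\vartheta:=d\log|v|^2$ is globally defined outside the
zero set of $v$, which is analytic. Integrating \eqref{eq:GH} by parts gives
$\int\psi^2|\vartheta|^2\leq4\int|d\psi|^2$ for every test function $\psi$. By
Remark \ref{parabolic} we get $\vartheta=0$, so $v$ is parallel.

\emph{Step 3: $\mathfrak g$ is not semisimple, unless it is zero.} We work on an
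open set where the evaluation $v\mapsto v(z)$ has constant rank. Suppose that it
has a kernel. Along any arc $z(t)$ we can choose $v_t\neq0$ with $v_t(z(t))=0$.
Then $\dot v(z)=-\nabla_{\dot z}v$, and $\nabla v$ is invertible at $z$. So the
evaluation is surjective. Its kernel is a subalgebra of $\mathfrak{sp}(1)$, hence
$\dim\mathfrak g$ is 5 or 7. No semisimple Lie algebra has such a dimension.

Thus the evaluation is generically injective, and $\mathfrak g$ is
$\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$. The set $O\subset\mathfrak g$ where
the Killing form equals $-1$ is a sphere or a two-sheeted hyperboloid. Its area
measure is invariant under the monodromy. The function
$$z\longmapsto\int_O\frac{dv}{1+|v(z)|^2}$$
is therefore well defined on $U$. It is finite where the evaluation is injective,
and it is superharmonic by \eqref{eq:GH}. So it is constant, and every $v\in O$
is parallel. This contradicts Step 1.

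\emph{Step 4: reduction to an abelian subsystem of rank 2.} Suppose that
$\mathfrak g\neq0$. The last non-zero term of the derived series of its radical
is an abelian local subsystem $\mathfrak a$. For $v,w\in\mathfrak a$, the
functions $c_a:=\varpi^a(v,w)$ are constant, and
$$|v\wedge w|^2=c_1^2+c_2^2+c_3^2.$$
This number is non-zero if $v$ and $w$ are linearly independent, because
pointwise proportional Killing fields are proportional. For three independent
fields, the adjugate of the Gram matrix is thus constant and positive definite.
The Gram matrix is then constant, and the fields are parallel. By Steps 1 and 2,
$\mathfrak a$ has rank 2.

Choose a basis $v,w$ with $\sum c_a^2=1$. The monodromy preserves the $c_a$, so
it lies in $\mathrm{SL}_2(\R)$. For the complex structure $J:=\sum c_aI_a$ we
have $w=\tau v$, where $\tau$ is $J$-holomorphic and
$\operatorname{Im}\tau=|v|^{-2}$.

\emph{Step 5: the case $J=\pm I_1$.} We may assume that $J=I_1$. Then $\tau$ is a
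holomorphic map from the universal cover of $U$ to the upper half-plane. For real
$a,b$ we have $|av+bw|^2=|a+b\tau|^2/\operatorname{Im}\tau$. The logarithm of this
function of $\tau$ is 1-Lipschitz for the hyperbolic metric, so the Schwarz lemma
gives condition $(i)$ of Lemma \ref{monodromy}. Condition $(ii)$ follows from the
identity
$$\omega_i=\theta^1_v\wedge\theta^1_w-\theta^2_v\wedge\theta^2_w,$$
which holds for every basis with $c_1=1$. So $\mathfrak a$ is trivial, which
contradicts Step 2.

\emph{Step 6: the case $J\neq\pm I_1$.} Now $\sigma_i(v,w)\neq0$. Let $\zeta$ be
a local Hamiltonian of $v$ for the $J$-holomorphic symplectic form. Since
$[v,w]=0$, $\tau$ is a holomorphic function of $\zeta$. Put
$$e:=\frac{|d\tau|^2}{(\operatorname{Im}\tau)^2}
=\mathrm{const}\cdot\frac{|\tau'(\zeta)|^2}{(\operatorname{Im}\tau)^3},\qquad
\beta:=\mathrm{const}\cdot\operatorname{Im}\tau\;\sqrt{-1}\,d\zeta\wedge d\bar\zeta,$$
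where $\beta$ is normalized to be the area form of the plane orthogonal to $v$
and $w$ in the factor. Both $e$ and $\beta$ are globally defined on $U$.

We claim that $e$ is bounded. Take a compact subset of $U$ which carries
$H_2(U)$. If $e$ is unbounded, there is a smooth bounded function $\psi\geq0$ on
$\R$ such that $\psi(e)$ vanishes on this subset but not on all of $U$. The form
$\psi(e)\beta$ is closed and bounded, so it has a class in $H^2(Y,\R)$. This class
vanishes on $U$. It is therefore a combination of components of $D$, and has type
$(1,1)$. But
$$\psi(e)\beta\wedge\bar\sigma_i\wedge\prod_{j\neq i}\sigma_j\bar\sigma_j$$
is a non-zero constant times $\psi(e)\,s\wedge\bar s$, and its integral is not
zero. This proves the claim.

The function $e$ is subharmonic, hence constant. As $\log e$ is strictly
subharmonic where $e\neq0$, we get $e=0$. So $|v|$ is constant and $v$ is
parallel, which contradicts Step 1.
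\end{proof}

\subsection{Compactness of the leaves}
Let $\mathcal F$ be the foliation $\ker\sigma_i$ on $U$.

\begin{prop}\label{leaves}
The leaf of $\mathcal F$ through almost every point of $U$ has analytic closure
in $Y$, of codimension 2.
\end{prop}
\begin{proof}
The bundle of quaternionic orthonormal frames of the local factor has dimension
7. It is parallelized by the solder form and the Levi-Civita connection. By
Cartan's equivalence theorem \cite[Chapter 14]{Ol}, for large $m$ the equivariant
map $(R,\nabla R,\dots,\nabla^mR)$ from this bundle to a representation of
$\mathrm{Sp}(1)$ has generic rank $7-\operatorname{rk}\mathfrak g=7$. Here $R$ is
the curvature tensor.

Composing with invariant polynomials, we get real-analytic functions on $U$ that
are constant on the leaves. These polynomials separate the orbits, which have
dimension at most 3. So the functions have generic rank 4. Choose four of them,
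$\Phi:U\to\R^4$, such that $\Phi^*dy=j\,\sigma_i\bar\sigma_i$ with
$j\not\equiv0$. The function $j$ is also analytic and constant on the leaves.

A leaf in $\{j\neq0\}$ is a connected component of a level set of $(\Phi,j)$, so
it is closed in $U$. For $U_n:=\{0<|j|<n\}$, Fubini's theorem gives
$$\int_{\R^4}\Big(\int_{\Phi^{-1}(y)\cap U_n}\omega_0^{N-2}\Big)dy
\leq n\int_Y\sigma_i\bar\sigma_i\,\omega_0^{N-2}<\infty .$$
Thus almost every point lies on a closed leaf of finite $\omega_0$-volume. Its
closure is analytic by Bishop's theorem \cite{Bi}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{prop}\label{fibration}
There is a holomorphic map $f_i:Y\to S_i$ onto a normal compact surface whose
general fibres are closures of leaves of $\mathcal F$. Moreover:
\begin{itemize}
\item[$(i)$] The fibres are connected, of pure codimension 2. If $Z$ is a
component of a fibre, then $V_i$ pulls back to zero on $\tilde Z$, and
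$[Z]\in\R\eta_i$.
\item[$(ii)$] Let $E,E'\subset Y$ be irreducible curves that map onto the same
curve, and let $\alpha\in V_i^{1,1}$. If $\alpha\cdot E=0$, then
$\alpha\cdot E'=0$.
\item[$(iii)$] The preimage of an irreducible curve is irreducible.
\end{itemize}
\end{prop}
\begin{proof}
In this proof $\kappa$ ranges over all K\"ahler classes. The kernel of $\omega_i$
is $\mathcal F$ for each of them.

The cycle space of $Y$ has countably many irreducible components, all compact
\cite{Fu,Li}. By Proposition \ref{leaves}, one of them contains leaf closures and
has members that cover $Y$. Let $S_i$ be its normalization, and let
$\Gamma\subset S_i\times Y$ be the graph. The general member is reduced and
irreducible, so all members are connected.

A leaf closure has degree zero against $\kappa_i\kappa^{N-3}$. By Remark
\ref{restrict}, $\omega_i$ vanishes on every component $Z$ of every member. The
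classes $\kappa_i$ span $V_i^{1,1}$, and $\kappa_i^2=[\sigma\bar\sigma]$ up to a
positive factor for each $0\neq\sigma\in V_i^{2,0}$. Hence all of $V_i$ vanishes
on $\tilde Z$, and $[Z]\in\R\eta_i$. Also, $Z$ is a leaf closure if it meets $U$.
Since all members have the same volume, exactly one passes through a general
point. So $\Gamma\to Y$ is a modification, and $\dim S_i=2$.

Let $C\subset S_i$ be an irreducible curve, and let $W$ be a K\"ahler resolution
of a component of $\Gamma|_C$. Let $\phi$ be the class of a fibre of $W$ over the
normalization of $C$. The nef classes $\kappa_i$ and $\phi$ on $W$ have product
zero. By the Hodge index theorem,
\begin{equation}\label{eq:lambda}
\kappa_i=\lambda\phi\quad\text{on }W
\end{equation}
for some $\lambda\geq0$. This number can be computed on any subvariety of the
component that dominates $C$. The fibres of $\Gamma|_C\to C$ are connected, so
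$\lambda$ is the same for all components.

Suppose that $\Gamma\to Y$ is not finite. The fibres of a modification are
Moishezon, so one of them contains a curve $C\times\{y\}$. For this $C$ we have
$\lambda=0$. The members parametrized by $C$ sweep out a divisor $E$, and
$\kappa_i\cdot E\cdot\kappa^{N-2}=0$ for all $\kappa$. This contradicts Lemma
\ref{generic}. Hence $\Gamma\simeq Y$, which defines $f_i$ and proves $(i)$.
Statement $(ii)$ follows from \eqref{eq:lambda} by linearity.

For $(iii)$, let $G$ be a prime divisor lying over a curve. It misses the general
fibre, so $[G]\eta_i=0$ and $[G]\in V_i$. By $(i)$, it contains every component
of a fibre that it meets. Thus $G$ is a union of fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $F:=(f_1,\dots,f_k):Y\to P:=\prod S_i$. By Proposition \ref{fibration}$(i)$,
the K\"ahler class $\kappa=\sum\kappa_i$ is numerically trivial on each fibre of
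$F$. So $F$ is finite.
\end{proof}

\section{Riemann--Roch and ramification}\label{sec:ram}

Now let $Y$ be homeomorphic to a product of $k$ K3 surfaces. The signature
$\tau_i$ of $q_i$ is $-16$ or $16$, and accordingly $g_i=1$ or $9$. Lemma
\ref{hodge} gives $h^0(K_Y)\neq0$, so we have the finite map $F:Y\to P$. The
manifold $Y$ is spin. By Novikov's theorem \cite{Nov}, its rational Pontryagin
class is $\prod(1+3\tau_i\eta_i)$. Write $c_1(K_Y)=\sum K_i$ with $K_i\in V_i$.
For a line bundle $L$, the Riemann--Roch formula reads
\begin{equation}\label{eq:RR}
\chi(Y,L)=\prod_{i=1}^k
\Big(\tfrac12\,q_i\big(L_i-\tfrac12K_i\big)-\tfrac18\tau_i\Big).
\end{equation}

\subsection{The surfaces $S_i$}
Let $\Sigma_i$ be a component of a general fibre of $Y\to\prod_{j\neq i}S_j$. It
is a smooth surface with trivial normal bundle. Its class is
$d_i\prod_{j\neq i}\eta_j$ with $d_i>0$, and $f_i$ restricts to a finite map
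$h_i:\Sigma_i\to S_i$. The form $\sigma_i$ descends to a Zariski open subset of
$S_i$. It extends to $(S_i)_{\rm reg}$, as one sees by taking the trace of
$\sigma_i|_{\Sigma_i}$. In particular, every ramification divisor of $F$ is a
component of $D$.

\begin{lem}\label{numerical}
For all $i$ we have $\tau_i=-16$, $q_i(K_i)=0$ and $\chi(\cO_{S_i})=2$.
\end{lem}
\begin{proof}
The surface $\Sigma_i$ is spin and has $p_g>0$, so its canonical class is nef. We
have $K_{\Sigma_i}^2=d_iq_i(K_i)$, and the signature of $\Sigma_i$ is
$d_i\tau_i$. By \eqref{eq:RR} and Lemma \ref{hodge},
$$\prod\frac{q_i(K_i)-\tau_i}{8}=\prod(1+g_i).$$
If $\tau_i=-16$, the $i$-th factor on the left is at least $2=1+g_i$. If
$\tau_i=16$, the Miyaoka--Yau inequality for $\Sigma_i$ gives
$q_i(K_i)\geq9\tau_i$, so this factor is at least $16>1+g_i$. The first two
assertions follow.

The trace embeds $H^*(\cO_P)$ in $H^*(\cO_Y)$. We have $h^1(\cO_Y)=0$,
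$h^2(\cO_Y)=k$, and $h^2(\cO_{S_i})\geq1$ by duality. So $\chi(\cO_{S_i})=2$.
\end{proof}

We number the factors so that $K_i\neq0$ exactly for $i\leq r$.

\begin{lem}\label{elliptic}
For $i>r$, $S_i$ is a K3 surface. For $i\leq r$, there is a genus one fibration
$\varphi_i:S_i\to\PP^1$, and the fibres of $\varphi_i\circ f_i$ have class
proportional to $K_i$.
\end{lem}
\begin{proof}
If $K_i=0$, then $\sigma_i|_{\Sigma_i}$ has no zero, so $h_i$ is \'etale over
$(S_i)_{\rm reg}$. This open set is simply connected, because its preimage in $Y$
is simply connected and $f_i$ has connected fibres. Hence $S_i\simeq\Sigma_i$ is
a K3 surface.

If $K_i\neq0$, then $\Sigma_i$ is properly elliptic, and its fibre $E$ is
proportional to $K_i|_{\Sigma_i}$. By Proposition \ref{fibration}$(ii)$, the
components of $h_i^{-1}(h_i(E))$ lie in fibres. Let $t:\Sigma_i\to\PP^1$ be a
non-constant map that factors through the elliptic fibration. The holomorphic map
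$x\mapsto t(h_i^{-1}(x))$, from $S_i$ to a symmetric power of $\PP^1$, is
non-constant and contracts the curves $h_i(E)$. We let $\varphi_i$ be its Stein
factorization. The base is $\PP^1$ because $b_1(Y)=0$. The general fibre is
dominated by $E$, and it is not rational because $S_i$ carries a 2-form.
\end{proof}

If $r=0$, then $F$ is \'etale and $P$ is simply connected, so $F$ is an
isomorphism. We assume that $r\geq1$. Put $C:=(\PP^1)^r$, and let $\rho:Y\to C$
be the composite of $F$ and $(\varphi_1,\dots,\varphi_r)$. This map is
equidimensional. We have $[D]\cdot K_1\cdots K_r=0$, so the general fibre of
$\rho$ misses $D$. It is therefore an \'etale cover of a product of $r$ elliptic
curves and $k-r$ K3 surfaces.

\subsection{An orbifold count}

\begin{prop}\label{connected}
The general fibre of $\rho$ is connected.
\end{prop}
\begin{proof}
Let $Y\to B\to C$ be the Stein factorization, and let $b$ be the degree of
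$B\to C$.

\emph{Step 1: the orbifold base.} Fix $i\leq r$ and $p\in\PP^1$. By Proposition
\ref{fibration}$(iii)$, the components of $(\varphi_if_i)^{-1}(p)$ correspond to
those of $\varphi_i^{-1}(p)$. Two adjacent ones contain a common fibre of $f_i$,
whose image in $B$ has dimension $r-1$. So all of them map onto the same prime
divisor of $B$, which is the whole preimage of $\{c_i=p\}$. Let $m_p$ be its
ramification index.

The fibre of $\varphi_if_i$ over $p$ is divisible by $m_p$. Since $Y$ is simply
connected and $\varphi_if_i$ has connected fibres, the orbifold
$\mathcal C_i:=(\PP^1,(m_p))$ has no non-trivial finite \'etale cover. Thus we
may assume that its only orbifold points are $x_0$ and $x_\infty$, of coprime
orders $m,m'\geq1$ depending on $i$. Put $\mathcal C:=\prod\mathcal C_i$. The map
$\rho$ lifts to $\mathcal C$. Let $\mathcal B$ be the normalization of
$B\times_C\mathcal C$, and let $\mathcal S_i$ be that of
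$S_i\times_{\PP^1}\mathcal C_i$.

The first direct image of $\cO_{\mathcal S_i}$ on $\mathcal C_i$ is a summand of
that of $\cO_{\Sigma_i}$, which is locally free \cite[III.11]{BHPV}. So it is a
line bundle $\lambda_i^{-1}$. Its push-forward to $\PP^1$ is $\cO(-2)$, because
$\chi(\cO_{S_i})=2$. Hence
$$\lambda_i=\cO(\Gamma_i),\qquad\Gamma_i=u\,x_0+u'x_\infty,\qquad
1\leq u\leq m,\quad1\leq u'\leq m'.$$

\emph{Step 2: a formula for $\chi$.} Consider
$$\mathcal Y:=\mathcal B\times_{\mathcal C}
\Big(\prod_{i\leq r}\mathcal S_i\times\prod_{i>r}S_i\Big).$$
It is flat over $\mathcal B$ with Cohen--Macaulay fibres, so it satisfies Serre's
condition $S_2$. At the general point of a prime divisor of $\mathcal B$, either
$\mathcal B\to\mathcal C$ is \'etale, or the second factor is smooth over
$\mathcal C$. Hence $\mathcal Y$ is normal. The map $Y\to\mathcal Y$ is finite
and surjective, so the direct image of $\cO_Y$ is
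$\cO_{\mathcal Y}\oplus\mathcal E$. It follows that $\mathcal Y$ is
Cohen--Macaulay, and by flatness so is $\mathcal B$. Therefore the direct image
$\mathcal G$ of $\cO_{\mathcal B}$ on $\mathcal C$ is a vector bundle of rank $b$.
It has $\cO_{\mathcal C}$ as a summand.

On a general fibre of $\mathcal Y\to\mathcal B$, the sheaf $\mathcal E$ is a sum
of non-trivial torsion line bundles, so it has no cohomology. Thus the derived
direct image of $\mathcal E$ on $\mathcal C$ has torsion cohomology sheaves. By
relative duality \cite{RRV}, its dual is a summand of $R\rho_*K_Y$, up to a shift
and a twist. But the sheaves $R^q\rho_*K_Y$ are torsion free, by Takegoshi's
K\"ahler version \cite{Ta} of Koll\'ar's theorem, applied over the charts of
$\mathcal C$. So this direct image is zero.

Let $L$ be a line bundle on $\mathcal C$. By base change, the K\"unneth formula
and the Koszul complex of the $\Gamma_i$,
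$$\chi(Y,\rho^*L)=2^{k-r}\sum_{J\subset\{1,\dots,r\}}(-1)^{|J|}
\chi\Big(\mathcal C,\mathcal G\otimes L\otimes\bigotimes_{i\in J}\lambda_i^{-1}\Big)
=2^{k-r}h^0\Big(\prod\Gamma_i,\mathcal G\otimes L\Big).$$
The left side equals $2^k$, by \eqref{eq:RR} and Lemmas \ref{numerical} and
\ref{elliptic}. So
\begin{equation}\label{eq:count}
h^0\Big(\prod\Gamma_i,\mathcal G\otimes L\Big)=2^r\qquad\text{for every }L.
\end{equation}

\emph{Step 3: the local terms.} The product $\prod\Gamma_i$ is supported at $2^r$
points. For $L=\cO$, each of them contributes at least 1 to \eqref{eq:count},
hence exactly 1. Let $\mathcal G_1$ be the direct image on $\mathcal C_1$ of the
restriction of $\mathcal G$ to $\mathcal C_1\times\prod_{i\geq2}\Gamma_i$. It is
a vector bundle, of rank $n$ say, and we have shown that
$$h^0(ux_0,\mathcal G_1)=h^0(u'x_\infty,\mathcal G_1)=2^{r-1}.$$
Twisting by $\cO(jx_0)$ does not change the second number. By \eqref{eq:count},
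it does not change the first one either. For $0\leq j<m$, these twists run
through all characters of the stabilizer of $x_0$. Summing over them gives
$un=2^{r-1}m$. In the same way $u'n=2^{r-1}m'$.

Thus $u/m=u'/m'$. Since $m$ and $m'$ are coprime, we get $u=m$ and $u'=m'$. The
same holds for every $i$, so each $\lambda_i$ is the pull-back of
$\cO_{\PP^1}(2)$. We may therefore replace $\Gamma_i$ by two ordinary points in
Step 2. Then \eqref{eq:count} becomes $2^rb=2^r$, and $b=1$.
\end{proof}

\subsection{The first Pontryagin class}
We call a prime divisor of $Y$ \emph{vertical} if it is the preimage of a curve
in some $S_i$, and \emph{horizontal} otherwise.

\begin{lem}\label{galois}
The cover $F$ is Galois with abelian group.
\end{lem}
\begin{proof}
We first check that the prime divisors over a given branch divisor all have the
same ramification index. In the vertical case there is only one of them.
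Otherwise the branch divisor is the preimage of a hypersurface $H\subset C$, and
$P\to C$ is smooth over the general point of $H$. Over a small neighbourhood of
such a point, the complement of the branch divisor has fundamental group
$\Z^{2r}\times\Z$. The cover is connected there by Proposition \ref{connected},
so it is Galois there.

By Abhyankar's lemma and purity of the branch locus, the normalization of
$Y\times_PY$ is \'etale over $Y$. It is thus a union of copies of $Y$, and $F$ is
Galois. The group is abelian, since it is the deck group of the connected general
fibre of $\rho$ over a manifold with abelian fundamental group.
\end{proof}

Give each irreducible curve in $S_i$ the multiplicity of its preimage under
$f_i$. Finitely many curves have multiplicity greater than 1. Remove a non-empty
finite set from $S_i$ so that the surface and the union of these curves become
smooth. We get a non-compact orbifold $\mathcal S_i^\circ$. Put
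$\mathcal P^\circ:=\prod\mathcal S_i^\circ$, and let $Y^\circ\subset Y$ be its
preimage. Then $Y\smallsetminus Y^\circ$ is a finite union of fibres of the $f_i$.
The map $F$ lifts to $F^\circ:Y^\circ\to\mathcal P^\circ$, and $F^\circ$ is
ramified exactly along the horizontal ramification divisors $R_a$ of $F$. We
denote their indices by $m_a\geq2$.

\begin{prop}\label{unramified}
There is no horizontal ramification divisor.
\end{prop}
\begin{proof}
Each $R_a$ is a component of the fixed locus of an automorphism of finite order,
so it is smooth. In local charts, $F^\circ$ is the quotient by an abelian group,
and the quotient is smooth. By the Chevalley--Shephard--Todd theorem, it has the
form $(y_1,\dots,y_N)\mapsto(y_1^{e_1},\dots,y_N^{e_N})$. Hence the cokernel of
$F^{\circ*}\Omega_{\mathcal P^\circ}\to\Omega_{Y^\circ}$ has a filtration with
quotients $\cO_{R_a}(-jR_a)$, $1\leq j<m_a$. Its Chern character is
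$\sum(e^{-R_a}-e^{-m_aR_a})$. Since $H^4(\mathcal S_i^\circ,\Q)=0$, the class
$$p_1(Y)+\sum_a(m_a^2-1)[R_a]^2$$
vanishes on $Y^\circ$. It is therefore a combination of components of fibres of
the $f_i$, so it lies in $\bigoplus\R\eta_i$. The class $p_1(Y)$ lies there too.
Looking at the component in $V_i\otimes V_j$, we obtain
\begin{equation}\label{eq:mixed}
\sum_a(m_a^2-1)\,q_i([R_a]_i,\kappa_i)\,q_j([R_a]_j,\kappa_j)=0
\qquad\text{for }i\neq j.
\end{equation}
The class $[R_a]_i$ restricts to an effective divisor on $\Sigma_i$, and $V_i$
injects into $H^2(\Sigma_i,\R)$. So $q_i([R_a]_i,\kappa_i)\geq0$, with equality
only if $[R_a]_i=0$. By \eqref{eq:mixed}, each $[R_a]$ lies in a single $V_i$.
Then $R_a$ misses the general fibre of $f_i$, so it is vertical. This is a
contradiction.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{unramified}, $F^\circ$ is an orbifold covering. The manifold
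$Y^\circ$ is simply connected, since its complement has codimension 2. So it is
the product of the universal covers of the $\mathcal S_i^\circ$. These covers
have degree 1, because the general fibre of $f_i$ is irreducible. Thus $F$ is
finite of degree 1 onto a normal space, and $Y\simeq\prod S_i$.

Each $S_i$ is then smooth, simply connected and spin, with intersection form of
signature $(3,19)$. By Freedman's theorem \cite{Fr}, it is homeomorphic to a K3
surface.
\end{proof}

\section{Examples and consequences}\label{sec:ex}

By \cite{Ko}, a homotopy K3 surface is either a K3 surface or a minimal properly
elliptic surface over $\PP^1$ with $\chi(\cO)=2$. In the second case it has at
most two multiple fibres, of odd coprime multiplicities $a$ and $b$, and its
canonical class has divisibility $2ab-a-b$. All such pairs occur, and all these
surfaces are K\"ahler. So every product allowed by Theorem \ref{main} exists. It
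is projective exactly when its factors are.

\begin{cor}
Let $M$ be the smooth manifold underlying a product of $k\geq2$ K3 surfaces.
\begin{itemize}
\item[$(i)$] Every compact K\"ahler manifold homeomorphic to $M$ is diffeomorphic
to $M$.
\item[$(ii)$] The Kodaira dimensions of the K\"ahler structures on $M$ are exactly
$0,1,\dots,k$. These structures form infinitely many deformation classes.
\item[$(iii)$] Every K\"ahler--Einstein metric on $M$ is a product of Ricci-flat
metrics on K3 surfaces.
\end{itemize}
\end{cor}
\begin{proof}
Homotopy K3 surfaces are h-cobordant to one another by Wall \cite{Wa}. So $(i)$
follows from Theorem \ref{main} and the h-cobordism theorem, as in \cite{CL}. For
$(ii)$, the Kodaira dimension is the number of properly elliptic factors, and the
divisibility of $c_1$ is unbounded. For $(iii)$, neither $K$ nor $-K$ is ample by
$(ii)$. So $c_1=0$ and all factors are K3 surfaces. The metric is a product by
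uniqueness of the Ricci-flat metric in a K\"ahler class.
\end{proof}

\end{document}
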